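# Sharp density bounds for globally rigid subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Tzalik proved that a graph with $n$ vertices and $m\ge Cn^{3/2}$ edges has a subgraph on $\Omega(m/n)$ vertices that is globally rigid on the line. We determine the extremal function of this problem: exactly for an infinite family of parameters, and asymptotically whenever the subgraph sought has $o(n)$ vertices. We then extend their theorem to non-generic frameworks in every dimension. In the plane, with few points on any conic, the threshold for their conclusion has order exactly $n^{3/2}\log n$. We also remove the logarithm from a theorem of Raz and Solymosi.

## 1. Introduction

Throughout, $G=(V,E)$ has $n$ vertices, $m\ge1$ edges and average degree $D=2m/n$. We write $e(U)$ for the number of edges of $G[U]$. Logarithms are natural.

A *framework* is a pair $(G,f)$ with $f:V\to\mathbb R^d$ injective. A map $g:V\to\mathbb R^d$ is *equivalent* to $f$ if $|g(u)-g(v)|=|f(u)-f(v)|$ for all edges $uv$. It is *congruent* to $f$ if this holds for all pairs. The framework is *globally rigid* if every equivalent map is congruent. It is *rigid* if every equivalent map sufficiently close to $f$ is congruent. A graph is *globally rigid in $\mathbb R$* if all its frameworks on the line are globally rigid. Define

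- $\rho(G)$, the largest order of an induced subgraph that is globally rigid in $\mathbb R$;
- $\rho(G,f)$, the largest $|U|$ such that $(G[U],f|_U)$ is globally rigid.

Unlike [BT], we do not require $g$ to be injective. This only strengthens the positive results. All our examples use injective $g$, so every statement holds under either convention.

### Previous results

Benjamini and Tzalik [BT, Theorem 1] proved that $\rho(G)=\Omega(D)$ when $m\ge Cn^{3/2}$.

The best bounds since then are due to Portier [Po]. He proved $\rho(G)=\Omega(D/\log n)$ for every graph, and $\rho(G)=\Omega_\delta(D)$ when $m\ge n^{1+\delta}$. He also showed that the hypercube, with $D=\log_2n$, has $\rho=2$.

In the plane, Raz and Solymosi [RS] proved that $Cn^{3/2}\log n$ edges force a rigid subframework on at least three vertices, provided no three points are collinear. I know of no earlier extremal result of this kind for global rigidity of non-generic frameworks in dimension $d\ge2$.

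### New results on the line

For an integer $q\ge2$, let $\operatorname{ex}(n,q)$ be the largest number of edges of an $n$-vertex graph with $\rho(G)\le q$. For real $x\ge1$ put
$$\psi_q(x)=k(q-1)+\frac{x}{q^k}-1,\qquad\text{where } k\in\mathbb Z_{\ge0},\ \ q^k\le x\le q^{k+1}.$$

**Theorem 1.**

(a) For all $n$ and $q$, we have $\operatorname{ex}(n,q)\le \frac n2\psi_q(n)$.

(b) Equality holds whenever $n=tq^k$ with integers $1\le t\le q$ and $k\ge0$.

(c) As $n/q\to\infty$, we have $\operatorname{ex}(n,q)=(1+o(1))\frac n2\psi_q(n)$, uniformly in $q$.

Let $\rho(n,D)$ be the minimum of $\rho(G)$ over $n$-vertex graphs of average degree at least $D$.

**Corollary 2.**

(a) With $x=D/\log n$, we always have $\rho(n,D)\ge x\log x$. If $x\to\infty$ and $D=n^{o(1)}$, then $\rho(n,D)=(1+o(1))\,x\log x$.

(b) For fixed $0<\alpha<1$, we have $\rho(n,n^\alpha)=(1+o(1))\,n^\alpha/\lfloor1/\alpha\rfloor$.

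Part (a) improves Portier's general bound by an unbounded factor of order $\log(D/\log n)$. Part (b) finds the optimal constant at every polynomial density.

### New results in higher dimensions

For $d\ge2$, general position is not enough. Put the two sides of $K_{n/2,n/2}$ on concentric spheres of radii $1$ and $2$. For unit vectors $u,w$ we have $|u-2w|=|2u-w|$. So exchanging the radii preserves all edge lengths and changes every distance within a side. Thus $\rho(G,f)=2$, although $m=n^2/4$.

We therefore call $f$ *$B$-spread* if every nonzero polynomial of degree at most two vanishes on at most $B$ points of $f(V)$.

**Theorem 3.** If $f:V\to\mathbb R^d$ is $B$-spread, then
$$\rho(G,f)\ge D-C_d\,n\,(B/n)^{1/(d+1)}.$$
For $d\ge2$, the exponent $1/(d+1)$ cannot be replaced by any number larger than $2/(d+1)$.

Every injective map to $\mathbb R$ is $2$-spread, so $d=1$ gives the density $n^{3/2}$ of [BT]. In the plane we can do better.

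**Theorem 4.** Let $f:V\to\mathbb R^2$ be $B$-spread and put $\rho=\rho(G,f)$. For an absolute constant $C$:

(a) $D\le\rho+C\sqrt n\,(\sqrt B+\log\rho)$.

(b) $\displaystyle D\le C\Big(\sqrt n\,\log(\rho+B)+\rho\,\frac{\log(1+n/B)}{\log(1+\rho/B)}\Big)$.

(c) Let $B\ge5$ and $q$ be integers with $\max(B,\sqrt n\log n)\le q\le n$. The largest average degree of a $B$-spread planar framework on $n$ vertices with $\rho\le q$ is
$$\Theta\Big(q\,\frac{\log(1+n/B)}{\log(1+q/B)}\Big).$$

**Corollary 5.** Fix $0<\varepsilon<1/4$ and consider $n^{1/2-\varepsilon}$-spread planar frameworks. There are constants $C,c>0$ with the following properties. If $m\ge Cn^{3/2}\log n$, then $\rho(G,f)=\Omega_\varepsilon(m/n)$. There are arbitrarily large such frameworks with $m\ge cn^{3/2}\log n$ and $\rho(G,f)\le\sqrt n=o(m/n)$.

**Theorem 6.** Let $(G,f)$ be a planar framework with no three points collinear. Let $\rho'$ be the largest order of a rigid induced subframework. Then $D\le\rho'+C\sqrt n\log\rho'$.

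In particular, $Cn^{3/2}$ edges suffice in the Raz–Solymosi theorem. At their density $Cn^{3/2}\log n$, the rigid part has $\Omega(m/n)$ vertices rather than three.

Two ranges remain open: the exponent in Theorem 3 for $d\ge3$, and the planar problem in general when $q<\sqrt n\log n$.

## 2. The line

The row-and-column description below is essentially Garamvölgyi's criterion [Ga], which Portier also uses. The sharp bound comes from combining it with the following properties of $\psi=\psi_q$.

**Lemma 7.** The function $\psi$ is increasing and concave, equals $x-1$ on $[1,q]$, and satisfies $\psi(x)+\psi(y)\le\psi(xy)$ for $x,y\ge1$. Moreover,
$$\psi(x)\le(q-1)\log_qx,\qquad \psi(x)\le k(q-1)+x/q^k-1\quad\text{for every integer }k\ge0.\tag{1}$$

*Proof.* The function $\psi$ interpolates the concave function $(q-1)\log_qx$ linearly between consecutive powers of $q$. This gives everything except the product inequality.

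Since $\psi(qx)=\psi(x)+q-1$, it suffices to prove that inequality for $x,y\in[1,q]$. There $\psi(xy)-\psi(x)-\psi(y)$ equals $(x-1)(y-1)$ if $xy\le q$, and $(q-x)(q-y)/q$ otherwise. Both are nonnegative. ∎

**Proof of Theorem 1(a).** Suppose $\rho(G)\le q$. We prove $2e(U)\le k\psi(k)$ for every $U\subseteq V$, by induction on $k=|U|$. This is trivial for $k\le q$.

If $k>q$, there are an injective $f:U\to\mathbb R$ and a map $g$ that is equivalent on $G[U]$ but not congruent. Call the nonempty level sets of $f-g$ *rows*, and those of $f+g$ *columns*. They have three properties.

- Every edge lies in a row or a column, because $g(u)-g(v)=\pm(f(u)-f(v))$.
- Rows and columns are proper subsets of $U$, because $g$ is not congruent to $f$.
- A row and a column share at most one vertex, because $f$ is injective.

Let $r_v$ and $c_v$ be the sizes of the row and column containing $v$. The third property gives
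$$\sum_vr_vc_v=\sum_{R,C}|R\cap C|\,|R|\,|C|\le k^2.$$
By induction, Lemma 7 and Jensen's inequality,
$$2e(U)\le\sum_v\big(\psi(r_v)+\psi(c_v)\big)\le\sum_v\psi(r_vc_v)\le k\,\psi\Big(\frac1k\sum_vr_vc_v\Big)\le k\psi(k).\qquad∎$$

**Hamming graphs.** For finite $X\subset\mathbb Z^s$, let $\Gamma(X)$ join the points that differ in exactly one coordinate. A disjoint union of such graphs is again of this form: pad the vectors to a common length, and append the coordinates $(i,i)$ to the $i$th set.

Choose $\theta_1,\dots,\theta_s$ linearly independent over $\mathbb Q$, and put
$$\phi(x)=\sum_i\theta_ix_i,\qquad \phi_j(x)=\phi(x)-2\theta_jx_j.\tag{2}$$
Each $\phi_j$ is injective and equivalent to $\phi$. If $x,y$ differ in coordinate $j$ and in some other coordinate, then $\phi_j$ changes their distance. So $\rho(\Gamma(X))$ is the clique number of $\Gamma(X)$. This extends Portier's hypercube example.

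**Proof of Theorem 1(b).** Take $X=[q]^k\times[t]$. Its graph has clique number at most $q$ and is regular of degree $k(q-1)+t-1=\psi(n)$. ∎

**Proof of Theorem 1(c).** Write $n=tq^k$ with $t\in[1,q)$ real. By passing to subsequences, it suffices to treat three cases. In each we use $(1-o(1))n$ vertices and leave the rest isolated.

*Case $t\to\infty$.* Take $X=[q]^k\times[\lfloor t\rfloor]$. The degree is at least $\psi(n)-1$, and $\psi(n)\to\infty$.

*Case $k\to\infty$.* Take as many disjoint copies of $\Gamma([q]^j)$ as fit, where $j=k-\lfloor\sqrt k\rfloor$. The degree is $j(q-1)$, while $\psi(n)\le(k+1)(q-1)$.

*Case $t$ and $k$ bounded.* Since $n/q\to\infty$, we have $q\to\infty$ and eventually $k\ge2$. Put $a=\lfloor tq\rfloor$ and
$$X=\{(i,j)\in[a]^2:\ (j-i)\bmod a\in\{0,\dots,q-1\}\}\times[q]^{k-2}.$$
Then $(1-1/q)n\le|X|\le n$, the clique number is $q$, and the degree is $k(q-1)=\psi(n)-O(1)$. ∎

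**Proof of Corollary 2.** (a) Put $q=\rho(G)$. Theorem 1 and (1) give $x\le(q-1)/\log q\le q$. Hence $q\ge x\log q\ge x\log x$.

For the upper bound, take $q=\lceil(1+\eta)x\log x\rceil$ with $\eta>0$ fixed. Then $q=n^{o(1)}$, so $\psi_q(n)\sim q\log_qn\sim(1+\eta)D$. Apply Theorem 1(c).

(b) Put $k=\lfloor1/\alpha\rfloor$ and $q=\rho(G)$. By (1), $n^\alpha\le kq+n/q^k$. We have $q\ge n^\alpha/\log n$ and $(k+1)\alpha>1$, so $n/q^k=o(n^\alpha)$. This proves the lower bound.

For the upper bound, take $q=\lceil(1+\eta)n^\alpha/k\rceil$ with $0<\eta<1$. Either $k\alpha<1$ or $k\ge2$, so $q^k\le n$ for large $n$. Thus $\psi_q(n)\ge k(q-1)$, and Theorem 1(c) applies. ∎

## 3. Agreement graphs

In Sections 3–5, fix a $B$-spread framework $(G,f)$ in $\mathbb R^d$ and write $\rho=\rho(G,f)$. In particular, every hyperplane contains at most $B$ points of $f(V)$.

For $U\subseteq V$ and $g:U\to\mathbb R^d$, the *agreement graph* $H$ joins distinct $u,v\in U$ when $|f(u)-f(v)|=|g(u)-g(v)|$. In these sections, cliques and closed neighbourhoods $N[v]$ refer to $H$. By the definition of $\rho$:

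$(*)$ If $|U|>\rho$, there is a map $g$ for which $H$ contains $G[U]$ and is not complete.

A *frame* is an ordered $(d+1)$-tuple of vertices whose $f$-images are affinely independent. A frame is *bad* if it is not a clique. Part (b) of the next lemma is a variant of [RS, Lemma 3.1].

**Lemma 8.**

(a) Let $S$ be a maximal clique and $v\in U\setminus S$. Then $f$ maps the neighbours of $v$ in $S$ into a hyperplane. Hence $v$ has at most $B$ neighbours in $S$, and distinct maximal cliques share at most $B$ vertices.

(b) A bad frame is contained in $N[v]$ for at most $B$ vertices $v$.

*Proof.* (a) Some isometry $T$ satisfies $g=T\circ f$ on $S$. By maximality, $T^{-1}g(v)\ne f(v)$. If $u\in S$ is adjacent to $v$, then $f(u)$ is equidistant from these two points.

(b) Let $(u_0,\dots,u_d)$ be a frame contained in $N[v]$ for more than $B$ vertices $v$. Translate so that $f(u_0)=g(u_0)=0$. Let $F$ and $F'$ be the matrices with rows $f(u_i)$ and $g(u_i)$, for $1\le i\le d$. The matrix $F$ is invertible.

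For each such $v$, put $x=f(v)$ and $y=g(v)$. Then $|x|^2=|y|^2$ and $|x-f(u_i)|^2=|y-g(u_i)|^2$ for all $i$. Subtracting gives $x=My+b$, where $M=F^{-1}F'$ and $b$ does not depend on $v$.

These points $x$ do not lie in a hyperplane, so $M$ is invertible. The polynomial $|x|^2-|M^{-1}(x-b)|^2$ vanishes on more than $B$ points of $f(V)$, so it is identically zero. Hence $M$ is orthogonal, and $F'F'^{\mathsf T}=FF^{\mathsf T}$. The frame is therefore a clique. ∎

The next lemma turns information about each single map $g$ into global rigidity. Its separate treatment of one very large clique follows the induction in [RS].

**Lemma 9.** Let $\Delta(x)=Ax^\theta$ with $\theta\ge1/2$, and suppose $\Delta(x)\ge\min(B,x)$ for $x\ge1$. Suppose that whenever $H\supseteq G[U]$, the set $U$ can be partitioned into cliques with at most $|U|\Delta(|U|)$ edges of $G$ between different parts. Then $D\le\rho+8\Delta(n)$.

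*Proof.* We show $e(U)\le k\rho/2+4k\Delta(k)$ by induction on $k=|U|$. This is trivial for $k\le\rho$. Otherwise choose $g$ by $(*)$. Note that $\Delta(k/2)\le\frac34\Delta(k)$.

If every clique has at most $k/2$ vertices, apply induction to the parts of the assumed partition. This gives
$$e(U)\le k\rho/2+3k\Delta(k)+k\Delta(k).$$

Otherwise let $S$ be a largest clique and put $t=k-|S|$, so that $0<t<k/2$. Lemma 8(a), with induction on $S$ and $U\setminus S$, gives
$$e(U)\le k\rho/2+4|S|\Delta(k)+3t\Delta(k)+t\min(B,k)\le k\rho/2+4k\Delta(k).\qquad∎$$

## 4. All dimensions

The inequality in Theorem 3 follows from Lemma 9 and the next lemma. The claim about the exponent is proved in Section 6.

**Lemma 10.** Every agreement graph on $k$ vertices has a partition into cliques with $O_d\big(k\,B^{1/(d+1)}k^{d/(d+1)}\big)$ edges between different parts.

*Proof.* If $k\le B$, use singletons. So assume $k>B$. For each $v$, choose a largest clique $S(v)$ containing $v$, and put $r(v)=|N[v]|-|S(v)|$.

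*Step 1: if $r=r(v)\ge2B$, then $N[v]$ contains $\Omega_d(r^{d+1})$ bad frames.* This step adapts the observation of [BT] that few disagreeing pairs force a large congruent subset.

Put $W=N[v]$ and $w=|W|\ge r$. An affinely independent tuple of at most $d$ vertices of $W$ can be extended by one vertex in at least $w-B\ge w/2$ ways. So $W$ contains at least $(w/2)^{d+1}$ frames. If at least half of them are bad, we are done.

Otherwise, consider any frame in $W$ that is a clique, and extend it to a maximal clique $S$. The set $(S\cap W)\cup\{v\}$ is a clique, so $|W\setminus S|\ge r$. By Lemma 8(a), every vertex of $W\setminus S$ is non-adjacent to some member of the frame.

A given vertex belongs to at most $(d+1)w^d$ frames in $W$. So the number of ordered non-adjacent pairs in $W$ is at least
$$\frac{\frac12(w/2)^{d+1}\,r}{(d+1)w^d}=\Omega_d(rw).$$
Each such pair begins at least $(w/2)^{d-1}$ bad frames. This proves Step 1.

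*Step 2: summing.* By Step 1 and Lemma 8(b),
$$\sum_{v:\,r(v)\ge2B}r(v)^{d+1}=O_d(Bk^{d+1}).$$
Hölder's inequality and $B<k$ now give
$$\sum_v\big(r(v)+B\big)=O_d\big(k\,B^{1/(d+1)}k^{d/(d+1)}\big).\tag{3}$$

*Step 3: the partition.* Put $u$ and $v$ in the same part when $S(u)=S(v)$. Every part is a clique. Consider an edge $uv$ between different parts, labelled so that $|S(u)|\ge|S(v)|$.

If $v\notin S(u)$, charge the edge to $u$. Each $u$ receives at most $r(u)$ such charges.

If $v\in S(u)$, charge the edge to $v$. In this case $S(u)\subseteq N[v]$, so Lemma 8(a) gives
$$r(v)\ge|S(u)\setminus S(v)|\ge|S(v)|-B.$$
Hence $|N[v]|\le2r(v)+B$, and this bounds the number of such charges to $v$.

There are thus at most $\sum_v(3r(v)+B)$ edges between parts. Apply (3). ∎

## 5. The plane

We use two theorems of Guth and Katz [GK, Theorems 2.10 and 4.5]. Consider at most $k$ lines in $\mathbb R^3$. A *regulus* is a doubly ruled quadric surface.

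**(GK1)** If every plane and every regulus contains at most $2\sqrt k$ of the lines, then they have $O(k^{3/2})$ intersection points.

**(GK2)** If every plane contains at most $s$ of the lines and $j\ge3$, then the number of points on at least $j$ of the lines is $O(k^{3/2}j^{-2}+ksj^{-3}+kj^{-1})$.

Put $\Lambda=\log(\rho+B)$. The key lemma says that the row-and-column structure of Section 2 survives approximately in the plane.

**Lemma 11.** Let $d=2$, $|U|=k$ and $H\supseteq G[U]$. There are two partitions of $U$ into cliques, called rows and columns, with the following properties.

- Every row meets every column in at most $B$ vertices.
- All but $C_1(\Lambda k^{3/2}+Bk)$ edges of $G[U]$ lie in a row or a column, where $C_1$ is absolute.

*Proof. Step 1: lines in space.* We use a form of the Elekes–Sharir correspondence [ES], which was applied to rigidity in [Ra, RS]. For $f(v)=(x_1,x_2)$ and $g(v)=(y_1,y_2)$, put
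$$M_v=\begin{pmatrix}x_1+y_1&y_2-x_2\\x_2+y_2&x_1-y_1\end{pmatrix}.$$
Then
$$\det(M_u-M_v)=|f(u)-f(v)|^2-|g(u)-g(v)|^2.$$
Let $\ell_v\subset\mathbb{RP}^3$ be the line given by the subspace $\{(\xi,M_v\xi):\xi\in\mathbb R^2\}$. These lines are distinct, and two of them meet exactly when their vertices are adjacent in $H$. Choose a plane at infinity containing none of the lines and none of their intersection points. We identify vertices with lines.

For a point or plane $\sigma$, let $U_\sigma$ be the set of lines passing through $\sigma$ or contained in $\sigma$, respectively. It is a clique. We need three facts.

(i) *For a point $p$ and a plane $\pi$, we have $|U_p\cap U_\pi|\le B$.* On $U_p$, the vector $M_v\xi$ is constant for some $\xi\ne0$. On $U_\pi$, the vector $\alpha^{\mathsf T}M_v$ is constant for some $\alpha\ne0$. The matrices with $M\xi=0$ and $\alpha^{\mathsf T}M=0$ form a one-dimensional space. Since $f(v)$ is a linear function of $M_v$, the set $f(U_p\cap U_\pi)$ is collinear.

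(ii) *Any $j$ of our lines lying in a regulus span at most $Bj$ edges of $H$.* They induce a complete bipartite graph whose sides are the two rulings. If one side has more than $B$ vertices, it contains a frame, which is bad. By Lemma 8(b), the other side then has at most $B$ vertices.

(iii) *For $s\ge2\sqrt k$, at most $2k/s$ points, and at most $2k/s$ planes, have $|U_\sigma|\ge s$.* Two sets $U_\sigma$ of the same type share at most one line. Suppose there were $\lfloor2k/s\rfloor+1$ such sets. Each would have at least $s-2k/s\ge s/2$ lines in none of the others. This gives more than $k$ lines in total.

*Step 2: rows and columns.* Call $\sigma$ *rich* if $|U_\sigma|\ge2\sqrt k$. For each rich point $p$, form a row from the lines of $U_p$ that pass through no other rich point. The remaining vertices are singleton rows. Define columns in the same way from rich planes. By (i), the first property holds.

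By (iii), each rich set $U_p$ loses at most $\sqrt k\le|U_p|/2$ lines. So $\sum_{p\text{ rich}}|U_p|\le2k$. Hence at most $2k^{3/2}$ edges lie in a rich set $U_p$ but not in a row. The same holds for planes and columns.

Call an edge of $G[U]$ *residual* if neither the intersection point of its two lines nor the plane they span is rich. It remains to count residual edges. We group them by their intersection point $p$.

*Step 3: points with $|U_p|<8$.* While some plane or regulus contains at least $2\sqrt k$ remaining lines, remove those lines as one group. There are at most $\sqrt k/2$ groups.

- By (GK1), the lines never removed contribute $O(k^{3/2})$ edges at such points.
- No edge inside a planar group is residual.
- By (ii), the regulus groups contain at most $Bk$ edges in total.
- Every other edge joins a line of some group to a line still present after that group was removed. The latter line meets the group's surface in at most two points. So there are at most $(\sqrt k/2)\cdot k\cdot2\cdot7$ such edges at points with $|U_p|<8$.

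The total is $O(k^{3/2}+Bk)$.

*Step 4: points with $r\le|U_p|<2r$, where $r$ is a power of two and $8\le r<2\sqrt k$.* Let $X$ be the set of these points. Put
$$\delta=\min\Big\{1,\Big(\frac{\rho+B}r\Big)^{1/3}\Big\},\qquad s=\delta^{-1/2}\,r\sqrt k.$$
The inequality of Theorem 3, applied to $G[U_p]$, gives $e(U_p)=O(\delta r^2)$ for $p\in X$.

Call a plane *heavy* if it contains at least $s$ lines. Heavy planes are rich, and by (iii) there are at most $2k/s$ of them. Call a line *heavy* if it lies in a heavy plane, and *light* otherwise.

Let $\Pi$ be the set of ordered pairs $(\ell,\ell')$ that meet at a point of $X$ and for which some heavy plane contains $\ell$ but not $\ell'$. The line $\ell'$ and the plane determine the point. Therefore
$$|\Pi|\le k\cdot\frac{2k}s\cdot2r=4\sqrt\delta\,k^{3/2}.$$

The residual edges at points of $X$ fall into three classes.

- *Edges with a heavy line.* Each gives a pair in $\Pi$, since its two lines do not span a rich plane.
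- *Edges between light lines, at points on fewer than $r/2$ light lines.* At such a point the heavy lines outnumber the light ones. So there are at most as many light–light pairs as heavy–light pairs, and the latter all belong to $\Pi$. This class has at most $|\Pi|$ edges.
- *Edges between light lines, at points on at least $r/2$ light lines.* Every plane contains fewer than $s$ light lines. By (GK2), there are $O(\delta^{-1/2}k^{3/2}r^{-2})$ such points. Each carries $O(\delta r^2)$ edges of $G$.

Thus this value of $r$ contributes $O(\sqrt\delta\,k^{3/2})$ edges. The sum of $\sqrt\delta$ over all powers of two $r$ is $O(\Lambda)$. ∎

**Proof of Theorem 4(a).** We verify the hypothesis of Lemma 9 with $\Delta(x)=C\sqrt x\,(\sqrt B+\log\rho)$. If $k=|U|\le B$, use singletons.

Otherwise take the rows and columns of Lemma 11. Call a row *large* if it has more than $\sqrt{kB}$ vertices, and let $Z$ be the union of the large rows. There are at most $\sqrt{k/B}$ large rows, so every column has at most $\sqrt{kB}$ vertices in $Z$.

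Partition $U$ into the large rows and the columns with $Z$ removed. An edge inside a row or column is cut only if it lies in a row that is not large, or lies in a column and has an end in $Z$. There are at most $2k\sqrt{kB}$ such edges. Since $B\le\sqrt{kB}$ and $\Lambda=O(\sqrt B+\log\rho)$, the hypothesis follows. ∎

**Proof of Theorem 4(b).** Put $K=16\max(1,C_1)$ and
$$L=\frac{K\rho}{\log(1+\frac{\rho}{2B})}\ge2KB,\qquad h(x)=L\log\Big(1+\frac x{2B}\Big)+K\Lambda\sqrt x.$$
We prove $2e(U)\le kh(k)$ by induction on $k=|U|$. This suffices, because $\log(1+y/2)\ge\frac12\log(1+y)$.

If $k\le\max(\rho,2B)$, concavity of the logarithm gives $h(k)\ge k$, and the claim is trivial. Otherwise choose $g$ by $(*)$. Since $k\ge2B$, every $x\le7k/8$ satisfies $1+\frac x{2B}\le\frac{15}{16}(1+\frac k{2B})$. Hence
$$\log\Big(1+\frac x{2B}\Big)\le\log\Big(1+\frac k{2B}\Big)-\frac1{16}\qquad(0\le x\le7k/8).\tag{4}$$

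Suppose a largest clique $S$ has more than $k/8$ vertices, and put $t=k-|S|>0$. Induction, Lemma 8(a) and (4) give
$$2e(U)\le|S|\,h(k)+t\big(h(k)-L/16\big)+2Bt\le kh(k).$$

Otherwise apply Lemma 11. Let $r_v,c_v\le k/8$ be the sizes of the row and column containing $v$. As in Section 2, $\sum_vr_vc_v\le Bk^2$. Therefore
$$\frac1k\sum_v\Big(1+\frac{r_v}{2B}\Big)\Big(1+\frac{c_v}{2B}\Big)\le1+\frac{k/4}{2B}+\frac{Bk}{4B^2}=1+\frac{3k/4}{2B}.$$
Also $\sqrt{r_v}+\sqrt{c_v}\le\frac34\sqrt k$. Induction, Jensen's inequality and (4) now give
$$\begin{aligned}\frac{2e(U)}k&\le\frac1k\sum_v\big(h(r_v)+h(c_v)\big)+2C_1(\Lambda\sqrt k+B)\\&\le h(k)-\frac L{16}-\frac{K\Lambda\sqrt k}4+2C_1(\Lambda\sqrt k+B)\le h(k).\qquad∎\end{aligned}$$

**Proof of Theorem 6.** By [RS, Lemma 3.2], a planar framework of $K_{3,5}$ is rigid unless its points lie on two lines. So every copy of $K_{3,5}$ on points of $f(V)$ is rigid. There are finitely many copies. Hence there is $\eta>0$ such that, whenever $g$ is within $\eta$ of $f$, every $K_{3,5}$ in $H$ spans a clique.

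For these maps $g$, Lemma 8(b) holds with $B=7$: a frame contained in eight closed neighbourhoods has five common neighbours outside itself. Every line contains at most two points, so Lemma 8(a) holds as well. Finally, $(*)$ holds with $\rho'$ in place of $\rho$, and with $g$ within $\eta$ of $f$.

The proofs of Lemmas 9–11, of the inequality in Theorem 3, and of Theorem 4(a) use spreadness only through Lemma 8 and the bound on points in a hyperplane. They use $\rho$ only through $(*)$. So they apply unchanged with $B=7$, with $\rho'$, and with $g$ restricted as above. ∎

## 6. Constructions in higher dimensions

### Blown-up Hamming graphs

**Proof of Theorem 4(c).** The right side of (b) increases with $\rho$, and $\sqrt n\log(q+B)=O(q)$. This gives the upper bound.

For the lower bound, put
$$b=\lfloor B/2\rfloor\ge2,\qquad r=\lfloor q/b\rfloor\ge2,\qquad k=\lfloor\log_r(n/b)\rfloor\ge1.$$
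Let $\Gamma$ be the disjoint union of $\lfloor n/(br^k)\rfloor$ copies of $\Gamma([r]^k)$, with the maps $\phi,\phi_j$ of (2). Replace each vertex $x$ by a clique of $b$ points on the vertical line with abscissa $\phi(x)$. Replace each edge by a complete bipartite graph. This uses at least $n/2$ vertices. Add isolated vertices on new vertical lines to reach $n$.

Choose the heights one at a time. Each new point avoids the earlier points, the non-vertical lines through two earlier points, and the nondegenerate conics through five earlier points. This excludes finitely many heights. Every line then contains at most $b$ points, and every nondegenerate conic at most five. So the framework is $B$-spread.

Replacing $\phi$ by $\phi_j$ and keeping the heights preserves all edge lengths. Each pair of points above distinct non-adjacent vertices of $\Gamma$ has its distance changed by one of these maps. Hence $\rho\le br\le q$.

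Every non-isolated vertex has degree at least $bk(r-1)\ge qk/3$. Finally, $n/b\ge1+n/B$ and $r\le3q/B\le(1+q/B)^2$, so
$$k\ge\frac{\log(1+n/B)}{4\log(1+q/B)}.\qquad∎$$

The same blow-up of $\Gamma([r]^2)$ has $n=br^2$ and $D-\rho\ge b(r-1)-1$. So the term $\sqrt{nB}$ in Theorem 4(a) is also necessary.

### A lattice construction

**Proposition 12.** Fix $d\ge2$. For every large $N$, there is an $O_d(N^{d-1})$-spread framework in $\mathbb R^d$ with
$$n=N^{2d},\qquad\rho(G,f)\le N^d,\qquad D=\Omega_d(N^{2d-2}).$$
For $d=2$ it satisfies $D=\Omega(N^2\log N)$.

*Proof.* Let $Q(a,b)=\langle a,b\rangle$ on $\mathbb R^d\times\mathbb R^d$, a form of signature $(d,d)$. Take $V=[N]^{2d}$, and join distinct $z,z'$ when $Q(z-z')=0$.

*The embedding.* Let $P$ be a $d\times2d$ matrix close to $(I\ \ I)$ with algebraically independent entries. Then $Q$ is negative definite on $\ker P$, and positive definite on its $Q$-orthogonal complement. So there are linear maps $f,g:\mathbb R^{2d}\to\mathbb R^d$ with
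$$Q=|f|^2-|g|^2,\qquad\ker f=\ker P,\qquad\ker g=\{(a,b):(b,a)\in\text{row space of }P\}.$$
By algebraic independence, neither kernel contains a nonzero integer vector. So $f$ and $g$ are injective on $V$, and they are equivalent on $G$.

*Globally rigid sets.* Such a set lies in $\{z:g(z)=Tf(z)\}$ for some isometry $T$. Since $(f,g)$ is a linear isomorphism, this is a $d$-dimensional affine subspace. It projects injectively onto some $d$ coordinates, so it contains at most $N^d$ points of $V$.

*The degree.* Put $M=\lfloor N/2\rfloor$. A nonzero integer vector $z$ with $\|z\|_\infty\le M$ is the difference of at least $n/4^d$ ordered pairs in $V$. So it suffices to count such vectors with $Q(z)=0$.

For each $a\in[M]^d$, the map $b\mapsto\langle a,b\rangle$ on $[M]^d$ has a fibre of size at least $M^{d-2}/d$. Subtracting a fixed element of that fibre gives as many solutions of $\langle a,b\rangle=0$. In total there are at least $M^{2d-2}/d$ solutions.

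For $d=2$, use $a=\lambda(s,t)$ and $b=\mu(t,-s)$, with $1\le s\le t\le M$ coprime and integers $1\le\lambda,\mu\le M/t$. With $\varphi$ denoting Euler's function, this gives $\sum_{t\le M}\varphi(t)\lfloor M/t\rfloor^2=\Omega(M^2\log M)$ solutions.

*Spreadness.* Suppose $X\subseteq V$ and $f(X)$ lies in the zero set of a nonzero polynomial of degree at most two. The same is then true of $P(X)$. So the matrix that evaluates the monomials of degree at most two at the points of $P(X)$ has dependent columns. Its minors are integer polynomials in the entries of $P$. By algebraic independence, the columns remain dependent when $P$ is replaced by any real $d\times2d$ matrix.

Fix a linear functional $\tau$ that is injective on $\mathbb Z^{2d}$. For each $I\subset[2d]$ with $|I|=d-1$, some nonzero polynomial of degree at most two therefore vanishes at $(z_I,\tau(z))$ for all $z\in X$. View it as a polynomial in its last variable, and let $p_I(z_I)$ be a nonzero coefficient.

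Each value of $z_I$ with $p_I(z_I)\ne0$ occurs for at most two points of $X$. Deleting $O_d(N^{d-1})$ points thus leaves a set $X'$ on which every $p_I$ vanishes.

Fix a monomial order, and divide by the $p_I$ and by the polynomials $\prod_{j=1}^N(z_i-j)$. This shows that the functions on $X'$ are spanned by the monomials that have all exponents below $N$ and are not divisible by the leading monomial of any $p_I$. Such a monomial has at most $d-2$ exponents that are at least two. Hence $|X'|=O_d(N^{d-2})$, and $|X|=O_d(N^{d-1})$. ∎

**The exponent in Theorem 3.** Take $B=C_dN^{d-1}$ in Proposition 12. Then $\rho=o(D)$ and $D=\Omega_d\big(n(B/n)^{2/(d+1)}\big)$, while $B/n\to0$. So no exponent larger than $2/(d+1)$ is possible. ∎

**Proof of Corollary 5.** Put $B=n^{1/2-\varepsilon}$. If $D$ is at least a large constant times $\sqrt n\log n$, Theorem 4(b) gives
$$D=O\Big(\rho\,\frac{\log(1+n/B)}{\log(1+\rho/B)}\Big).$$
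The right side increases with $\rho$ and is $O_\varepsilon(\sqrt n)$ at $\rho=\sqrt n$. So $\rho\ge\sqrt n$ for large $n$. The ratio of logarithms is then $O(1/\varepsilon)$, and $\rho=\Omega_\varepsilon(D)$.

The examples are given by Proposition 12 with $d=2$. They are $O(n^{1/4})$-spread. ∎
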